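\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Large Betti number and no Anosov flows]{Hyperbolic 3-manifolds with large Betti number and no Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\operatorname{Spin}^c}
\newcommand{\inr}{\operatorname{int}}
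\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\cfhat}{\widehat{\mathit{CF}}}

\begin{document}

\begin{abstract}
We prove that for every $b \geq 1$ there are infinitely many closed hyperbolic 3-manifolds with first Betti number $b$ that carry no Anosov flow, and no taut foliation of Euler class zero.  The obstruction is local: we find a compact hyperbolic 3-manifold with totally geodesic boundary that does not embed in any closed 3-manifold with an Anosov flow.  We also construct an infinite tower of covers with linearly growing Betti numbers and no Anosov flows, and show that the least degree of a cover with an Anosov flow cannot be bounded in terms of volume.  No orientability assumption is made on the invariant foliations.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected 3-manifold.  A smooth nonsingular flow on $M$ is \emph{Anosov} if $TM$ is the sum of the flow direction and two invariant line bundles $E^s$ and $E^u$, which the flow exponentially contracts and expands.  Goodman \cite{goodman} built the first Anosov flows on hyperbolic 3-manifolds, and it is a basic problem to decide which hyperbolic manifolds have them.  Roberts, Shareshian, and Stein \cite{rss} and Calegari and Dunfield \cite{cd} found examples that do not, all of them rational homology spheres without taut foliations.

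When $b_1(M) > 0$, taut foliations always exist by a theorem of Gabai \cite{gabai}, so a finer obstruction is needed.  If $E^s$ and $E^u$ are orientable, then the weak stable foliation is not only taut but has Euler class zero.  Hedden, Raoux, and Van Horn-Morris \cite{hrv} and independently Beiner \cite[Theorem~1.15]{beiner} recently found a Floer-theoretic obstruction to such flows.  As reported in \cite{bbmy,beiner}, the former authors have announced that it applies to some hyperbolic manifolds with $b_1 > 0$, including the zero-surgeries on hyperbolic L-space knots, which have $b_1 = 1$.  In the other direction, B\'eguin, Bonatti, Ma, and Yu \cite{bbmy} constructed Anosov flows on many fibered hyperbolic manifolds, and they asked which 3-manifolds with positive first Betti number admit a taut foliation of Euler class zero.

The simplest possible answer would be that the exceptions all have small Betti number.  This would also give every closed hyperbolic 3-manifold a finite cover with an Anosov flow, if it held for flows, because Agol \cite{agol} proved that there are finite covers with arbitrarily large $b_1$.

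\begin{question} \label{q:main}
Does every closed, orientable hyperbolic 3-manifold with sufficiently large first Betti number carry an Anosov flow, or at least a co-oriented taut foliation of Euler class zero?
\end{question}

Our main result is that both parts of Question~\ref{q:main} have a negative answer.  Euler classes will always be taken in integral cohomology.

\begin{theorem} \label{thm:main}
For every $b \geq 1$ and every odd $p \geq 9$, there is a closed, orientable hyperbolic 3-manifold $M$ with
\[ H_1(M;\Z) \cong \Z^b \oplus \Z/p\Z \]
that carries neither an Anosov flow nor a co-oriented taut foliation of Euler class zero.
\end{theorem}

The known Floer-theoretic obstructions are stated in terms of the whole manifold.  Ours can be checked on a compact piece of it, with no knowledge of the rest.

\begin{theorem} \label{thm:local}
There is a compact, orientable hyperbolic 3-manifold $N$, whose boundary is a totally geodesic surface of genus $2$, such that no closed 3-manifold containing $N$ carries an Anosov flow.  Moreover, no closed, orientable 3-manifold containing $N$ has a co-oriented taut foliation of Euler class zero.
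\end{theorem}

The obstruction also survives in many finite covers.  In particular, Anosov flows need not exist even when the first Betti number is proportional to the volume.

\begin{corollary} \label{cor:tower}
There is a closed hyperbolic 3-manifold $M$ and an epimorphism $f$ from $\pi_1(M)$ to the free group $F_2$ with the following property.  For every subgroup $G \subset F_2$ of finite index $d$, the cover of $M$ associated to $f^{-1}(G)$ has first Betti number $d+1$ and carries no Anosov flow.
\end{corollary}

\begin{theorem} \label{thm:covers}
For every $b \geq 1$ there is a constant $v_b$ such that the following holds.  For every $n \geq 1$, there is a closed hyperbolic 3-manifold with first Betti number $b$ and volume less than $v_b$, none of whose covers of degree at most $n$ carries an Anosov flow.
\end{theorem}

Fenley and Potrie \cite{fp} proved that a closed hyperbolic 3-manifold with a partially hyperbolic diffeomorphism must carry an Anosov flow.  Thus the hyperbolic manifolds above have no partially hyperbolic diffeomorphisms either.

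\subsection*{Outline of the proof}

All of our examples come from the following criterion.

\begin{theorem} \label{thm:surgery-main}
Let $Y$ be a closed, connected 3-manifold, not necessarily orientable, that contains a non-separating 2-sphere.  Let $\Sigma_1,\dots,\Sigma_m \subset Y$ be disjoint, compact, connected, orientable surfaces, where $\Sigma_j$ has genus $g_j \geq 1$ and connected boundary $K_j$, and suppose that each map
\[ H_1(\Sigma_j;\Z/2\Z) \to H_1(Y;\Z/2\Z) \]
is zero.  Let $M$ be the result of $p_j/q_j$-surgery on every $K_j$, where these fractions are in lowest terms and satisfy
\begin{equation} \label{eq:slopes}
q_j \text{ is positive and even}, \qquad |p_j/q_j| \geq 4g_j - 2.
\end{equation}
Then $M$ carries no Anosov flow.  If $M$ is orientable, then it has no co-oriented taut foliation of Euler class zero.
\end{theorem}

Here slopes are measured against the framing given by $\Sigma_j$.  The hypothesis on $\Sigma_j$ implies that it has an orientable neighborhood, and the choice of orientation affects only the sign of $p_j/q_j$.

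The knots $K_j$ are free to cross the sphere, and this is what allows $M$ to be hyperbolic.  Granting Theorem~\ref{thm:surgery-main}, and the construction of suitable knots in Lemma~\ref{lem:knots}, we can already prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y = \#^b(S^1\times S^2)$.  Lemma~\ref{lem:knots} provides a genus-1 surface $\Sigma \subset Y$ such that $\pi_1(\Sigma) \to \pi_1(Y)$ is trivial and $K = \partial \Sigma$ is a hyperbolic knot.  The manifold $M = Y_{p/2}(K)$ has the desired homology, and Theorem~\ref{thm:surgery-main} applies to it because $p/2 \geq 2$.

The zero-surgery on $K$ contains a non-separating torus, obtained by capping off $\Sigma$, so it is not hyperbolic.  Lackenby and Meyerhoff \cite{lm} proved that any two non-hyperbolic fillings of a one-cusped hyperbolic manifold have slopes at distance at most $8$.  The distance from $0$ to $p/2$ is $p \geq 9$, so $M$ is hyperbolic.
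\end{proof}

To prove Theorem~\ref{thm:surgery-main}, we work with Heegaard Floer homology with generically twisted coefficients.  We call a 3-manifold \emph{hollow} if this homology vanishes in every self-conjugate $\spinc$ structure.  A nonvanishing theorem of Ozsv\'ath and Szab\'o \cite{osz-genus} shows that hollow manifolds have no taut foliations of Euler class zero, while Ni \cite{ni} observed that a non-separating sphere makes the twisted homology vanish altogether.  Surgery on a nullhomologous knot in a hollow manifold can create new Floer homology, but for slope $p/q$ it does so in blocks of $q$ consecutive $\spinc$ structures.  If $q$ is even and the slope is large, then conjugation reflects these blocks about a half-integer.  No $\spinc$ structure in them is fixed, and so the surgery is hollow again.

This rules out Anosov flows with $E^s$ and $E^u$ orientable.  For the others we pass to the cover determined by $w_1(E^s)$ and $w_1(E^u)$.  We do not know which classes these are, and there are exponentially many candidates when $b_1$ is large.  However, the mod 2 hypothesis forces every candidate to vanish on the surfaces $\Sigma_j$.  The cover is therefore another surgery of the same kind, and it is hollow as well.

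\begin{remark}
The use of Floer homology in self-conjugate $\spinc$ structures to obstruct foliations of Euler class zero is not new.  Besides \cite{hrv,beiner}, the closest precedent is the work of Boyer, Gordon, Hu, and McCoy \cite{bghm}, who found rational homology spheres that have taut foliations but none of Euler class zero.  Earlier, Hu \cite{hu} gave arithmetic restrictions on the slopes of Dehn fillings with such foliations transverse to the core.  For knots in $S^3$, the way in which the self-conjugate $\spinc$ structures on a surgery depend on the parity of $q$ is well known.  The idea of letting a manifold with a non-separating sphere play the part of an L-space in the surgery formula is due to Ni \cite{ni}.
\end{remark}

\begin{remark}
We do not classify the manifolds with taut foliations of Euler class zero, and we do not rule out Euler classes that are nonzero but torsion.  Our examples in Theorem~\ref{thm:main} also do not fiber over the circle when $b \geq 2$, since every homomorphism $\pi_1(M) \to \Z$ factors through an epimorphism onto the free group $F_b$.  We leave open the version of Question~\ref{q:main} for fibered manifolds.
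\end{remark}

\subsection*{Organization}

In Section~\ref{sec:background} we collect the results about twisted Heegaard Floer homology that we will use.  In Section~\ref{sec:surgery} we prove Theorem~\ref{thm:surgery-main}, construct the knots to which we apply it, and deduce the remaining results above.

\section{Background on twisted Floer homology} \label{sec:background}

In this section all closed 3-manifolds are connected and oriented.  Given such a manifold $Y$ and $\fs \in \spinc(Y)$, the totally twisted Heegaard Floer homology $\underline{\hfhat}(Y,\fs)$ of \cite[\S8]{osz-properties} is a finitely generated module over the integral domain $\Z[H^1(Y;\Z)]$.  We write $r(Y,\fs)$ for its rank.

Let $\Lambda$ be the Novikov field of series $\sum a_x T^x$, with $a_x, x \in \R$, that have only finitely many nonzero terms below any given exponent.  A class $\omega \in H^2(Y;\R)$ makes $\Lambda$ into a $\Z[H^1(Y;\Z)]$-module $\Lambda_\omega$, on which $h \in H^1(Y;\Z)$ acts as $T^{\langle h \cup \omega, [Y]\rangle}$.  We say that $\omega$ is \emph{generic} if it evaluates nontrivially on every nonzero element of $H_2(Y;\Z)$.  Generic classes are dense, being the complement of countably many hyperplanes.  If $\omega$ is generic then $\Lambda_\omega$ is an extension of the fraction field of $\Z[H^1(Y;\Z)]$, so
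\begin{equation} \label{eq:generic}
r(Y,\fs) = \dim_\Lambda \hfhat(Y,\fs;\Lambda_\omega).
\end{equation}

The usual symmetries of Heegaard Floer homology \cite[\S2]{osz-properties} give
\begin{equation} \label{eq:symmetry}
r(Y,\fs) = r(Y,\overline{\fs}) = r(-Y,\fs).
\end{equation}
Indeed, up to an automorphism of the coefficient ring, the twisted chain complexes for $(Y,\overline\fs)$ and $(-Y,\fs)$ are respectively the complex for $(Y,\fs)$ and its dual.

\begin{definition}
We say that $Y$ is \emph{hollow} if $r(Y,\fs) = 0$ for every $\fs \in \spinc(Y)$ with $\fs = \overline{\fs}$, or equivalently with $c_1(\fs) = 0$.
\end{definition}

By \eqref{eq:symmetry}, this does not depend on the orientation of $Y$.

\begin{lemma}[{\cite[\S2]{ni}}] \label{lem:sphere}
If $Y$ contains a non-separating sphere $S$, then $\hfhat(Y;\Lambda_\omega) = 0$ whenever $\langle \omega, [S] \rangle \neq 0$.  In particular, $Y$ is hollow.
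\end{lemma}

The source of nonzero classes is the following theorem of Ozsv\'ath and Szab\'o.  See also \cite[\S2]{ni} for its use with Novikov coefficients.

\begin{theorem}[{\cite[Theorem~4.2]{osz-genus}}] \label{thm:filling}
Let $(W,\Omega)$ be a weak symplectic filling of a contact manifold $(Y,\xi)$, and let $\omega = [\Omega|_Y]$.  Then the twisted contact invariant of $\xi$ is a nonzero element of $\hfhat(-Y,\fs_\xi;\Lambda_\omega)$.
\end{theorem}

Our foliations have $C^1$ leaves and continuous tangent plane fields, and we call them \emph{taut} if every point lies on a closed transversal.

\begin{corollary} \label{cor:foliation}
A hollow 3-manifold has no co-oriented taut foliation of Euler class zero.
\end{corollary}

\begin{proof}
Let $\cF$ be such a foliation on $Y$.  No leaf is a sphere, since $e(\cF)$ would evaluate to $\pm2$ on it.  The theorem of Eliashberg and Thurston \cite{et}, extended to foliations of this regularity by Bowden \cite{bowden} and Kazez and Roberts \cite{kr}, then gives a positive contact structure $\xi_+$ and a negative contact structure $\xi_-$, both homotopic to $T\cF$, and a symplectic form $\Omega$ making $Y \times [-1,1]$ a weak filling of $(Y,\xi_+) \sqcup (-Y,\xi_-)$.

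Being a weak filling is an open condition on the closed form $\Omega$.  After adding a small closed 2-form pulled back from $Y$, we may therefore assume that $\omega = [\Omega|_Y]$ is generic.  We attach a symplectic cap \cite{eliashberg,etnyre} along $(-Y,\xi_-)$ to get a weak filling of $(Y,\xi_+)$.  Theorem~\ref{thm:filling}, together with \eqref{eq:generic} and \eqref{eq:symmetry}, now says that $r(Y,\fs_{\xi_+}) \neq 0$.  Since $c_1(\fs_{\xi_+}) = e(\cF) = 0$, the manifold $Y$ is not hollow.
\end{proof}

Next we recall the rational surgery formula.  Let $K \subset Y$ be a nullhomologous knot with exterior $X$, and let $M = Y_{p/q}(K)$ for some coprime $p,q > 0$.  Then $H_1(M) \cong H_1(Y) \oplus \Z/p\Z$, with the second summand generated by the core of the surgery.  The exact sequences of $(Y,X)$ and $(M,X)$ show that
\[ H_2(Y) \cong H_2(X) \cong H_2(M), \]
so a generic class $\omega$ on $Y$ determines a generic class on $M$, which we also call $\omega$.  They also show that restriction $\spinc(Y) \to \spinc(X)$ is a bijection, and that $H^2(M;\Z) \to H^2(X;\Z)$ is onto, with kernel cyclic of order $p$.  Thus each $\ft \in \spinc(M)$ agrees on $X$ with a unique $\fs \in \spinc(Y)$, and we say that $\ft$ \emph{lies over} $\fs$.

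The following formula is due to Ozsv\'ath and Szab\'o.  The version with twisted coefficients appears in Ni's work.

\begin{theorem}[{\cite{osz-rational,ni}}] \label{thm:cone}
Let $\fs \in \spinc(Y)$ be torsion, and let $B = \cfhat(Y,\fs;\Lambda_\omega)$.  The knot Floer complex of $K$ determines chain complexes $A_k$ over $\Lambda$ and chain maps $v_k,h_k: A_k \to B$ for all $k\in\Z$, with the following property.  The $\spinc$ structures on $M$ lying over $\fs$ can be labeled $\ft_i$, for $i \in \Z/p\Z$, so that $\ft_{i+1} - \ft_i$ is independent of $i$, and so that $\hfhat(M,\ft_i;\Lambda_\omega)$ is the homology of the mapping cone of
\[ \bigoplus_{\ell\in\Z} A_{\lfloor (i+p\ell)/q \rfloor} \longrightarrow \bigoplus_{\ell\in\Z} B. \]
Here the $\ell$th summand on the left maps by $v$ to the $\ell$th copy of $B$, and by $h$ to the next one.
\end{theorem}

If $K$ has a Seifert surface of genus $g$, then $v_k$ is a quasi-isomorphism for $k \geq g$ and $h_k$ is a quasi-isomorphism for $k \leq -g$.  This is the standard consequence of the adjunction inequality \cite[Theorem~5.1]{osz-knot}, which holds with any coefficients and says that knot Floer homology vanishes in Alexander gradings outside $[-g,g]$.

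\begin{corollary} \label{cor:blocks}
Suppose that $K$ has a Seifert surface of genus $g \geq 1$, that $\fs$ is torsion, and that $r(Y,\fs) = 0$.  Then there are integers $a_k \geq 0$, with $a_k = 0$ for $|k| \geq g$, such that
\[ r(M,\ft_i) = \sum_{j \equiv i \ (\mathrm{mod}\ p)} a_{\lfloor j/q \rfloor} \]
for all $i \in \Z/p\Z$.
\end{corollary}

\begin{proof}
Take $\omega$ generic and set $a_k = \dim_\Lambda H_*(A_k)$.  The complex $B$ is acyclic by \eqref{eq:generic}, hence so is $A_k$ for $|k| \geq g$.  For the same reason, the mapping cone in Theorem~\ref{thm:cone} has the same homology as its domain.
\end{proof}

\section{Surgeries without Anosov flows} \label{sec:surgery}

We begin by showing that suitable surgeries preserve hollowness.

\begin{proposition} \label{prop:hollow}
Let $Y$ be a closed, connected, oriented 3-manifold that is hollow, and let $K \subset Y$ be a knot with a Seifert surface of genus $g \geq 1$.  Let $p$ and $q$ be coprime integers such that $q$ is positive and even and $|p/q| \geq 4g-2$.  Then $M = Y_{p/q}(K)$ is hollow.
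\end{proposition}

\begin{proof}
Reversing the orientation of $Y$ changes the sign of the slope, so we may take $p > 0$.  Suppose that $\ft \in \spinc(M)$ is self-conjugate and that $r(M,\ft) \neq 0$.  Let $\ft$ lie over $\fs \in \spinc(Y)$.  Conjugation commutes with restriction to the knot exterior, so $\ft = \overline\ft$ also lies over $\overline\fs$, and thus $\fs = \overline\fs$.  In particular $\fs$ is torsion and $r(Y,\fs) = 0$, so Corollary~\ref{cor:blocks} applies.  Using its notation, we let
\[ Z = \{ j \in \Z \mid a_{\lfloor j/q \rfloor} \neq 0 \}. \]
This set is a union of blocks $\{qk, qk+1, \dots, qk+q-1\}$ with $|k| \leq g-1$.  Any two of its elements therefore differ by less than $q(2g-1)$.  Moreover, $r(M,\ft_i)$ is nonzero if and only if $i$ is congruent mod $p$ to an element of $Z$.

We can thus write $\ft = \ft_{i_0}$ for some $i_0 \in Z$.  Letting $\kappa = \ft_{i+1}-\ft_i \in H^2(M;\Z)$, we have
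\[ \overline{\ft_j} = \overline{\ft + (j-i_0)\kappa} = \ft - (j-i_0)\kappa = \ft_{2i_0-j} \]
for every $j$.  If $j \in Z$, then it follows from \eqref{eq:symmetry} that some $j' \in Z$ satisfies $j' \equiv 2i_0 - j \pmod{p}$.  But
\[ |j + j' - 2i_0| \leq |j-i_0| + |j'-i_0| < 2q(2g-1) \leq p, \]
so in fact $j' = 2i_0-j$.  The finite set $Z$ is therefore invariant under reflection about $i_0$, which means that
\[ \min Z + \max Z = 2i_0. \]
On the other hand, $Z$ is a union of blocks, so $\min Z \equiv 0$ and $\max Z \equiv -1 \pmod{q}$.  Since $q$ is even, the left side is odd, and we have a contradiction.
\end{proof}

\begin{example}
Some lower bound on $|p/q|$ is necessary in Proposition~\ref{prop:hollow}.  The Borromean knot in the hollow manifold $\#^2(S^1\times S^2)$ has genus $1$, and its exterior is the product of a once-punctured torus with a circle.  Up to orientation, its $1/2$-surgery is the unit tangent bundle of a hyperbolic torus with one cone point of order $2$.  The weak stable foliation of the geodesic flow is co-oriented and taut with Euler class zero, so this surgery is not hollow.
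\end{example}

Proposition~\ref{prop:hollow} can be iterated, and this lets us apply it to covers.

\begin{lemma} \label{lem:lift}
Let $Y$, $\Sigma_j$, $K_j$, and $M$ be as in Theorem~\ref{thm:surgery-main}, and let $X$ be the exterior of $K_1 \cup \dots \cup K_m$.  Let $\widetilde{M} \to M$ be a finite cover, with $\widetilde{M}$ connected and orientable.  Suppose that its restriction $\widetilde{X} \to X$ extends to an unbranched cover $\widetilde{Y} \to Y$ that is trivial over each $\Sigma_j$.  Then $\widetilde{M}$ is hollow.
\end{lemma}

\begin{proof}
The preimage of $\bigcup_j \Sigma_j$ in $\widetilde{Y}$ is a disjoint union of surfaces, each of which maps homeomorphically to some $\Sigma_j$.  Their boundaries form a link $L$ with exterior $\widetilde{X}$.  Each torus of $\partial\widetilde{X}$ maps homeomorphically to a torus of $\partial X$, matching up the meridians and the surface framings.  Thus $\widetilde{M}$ is obtained from $\widetilde{Y}$ by surgery on $L$, with slope $\pm p_j/q_j$ on every lift of $K_j$.  The manifold $\widetilde{Y}$ is connected and orientable because $\widetilde{X}$ is.

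Let $S \subset Y$ be a non-separating sphere, with a choice of co-orientation, and let $\widetilde{S} \subset \widetilde{Y}$ be a lift of $S$.  Some loop in $Y$ crosses $S$ exactly once.  A power of this loop lifts to a loop that crosses $\widetilde{S}$ at least once, and always in the same direction.  So $\widetilde{S}$ is non-separating, and $\widetilde{Y}$ is hollow by Lemma~\ref{lem:sphere}.

We now perform the surgeries one component of $L$ at a time.  The lifted surfaces are disjoint, so at each stage the remaining components still bound their lifted surfaces, with the same genera and framings.  By \eqref{eq:slopes} and Proposition~\ref{prop:hollow}, every manifold in the resulting sequence is hollow, and the last one is $\widetilde{M}$.
\end{proof}

The covers that matter for Anosov flows are the ones that orient their invariant foliations.  As with pseudo-Anosov monodromies (compare \cite[Lemma~3.1]{ss}), we will control these by viewing the obstruction to orientability as a class in mod 2 cohomology.  The following is standard.

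\begin{lemma} \label{lem:anosov}
Suppose that a closed, connected 3-manifold $M$ carries an Anosov flow.  Then there is a homomorphism $\rho: \pi_1(M) \to (\Z/2\Z)^2$ such that the cover $\widetilde{M}$ associated to $\ker\rho$ is orientable and is not hollow.  If $M$ is orientable, then this cover has degree at most $2$.
\end{lemma}

\begin{proof}
Take $\rho = (w_1(E^s), w_1(E^u))$.  We have $w_1(M) = w_1(E^s) + w_1(E^u)$, so $\widetilde{M}$ is orientable, and if $M$ is orientable then the two components of $\rho$ are equal.

The flow lifts to an Anosov flow on $\widetilde{M}$ for which $E^s$ and $E^u$ are trivial.  Its weak stable foliation $\cF$ is of class $C^1$ \cite{hps}, and the leaves are planes and annuli.  In particular $\cF$ has no compact leaves, so it is taut.  It is co-oriented by $E^u$.  Its tangent bundle is the sum of $E^s$ and the flow direction, hence is trivial, and so $e(\cF) = 0$.  Corollary~\ref{cor:foliation} now says that $\widetilde{M}$ is not hollow.
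\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery-main}]
If $M$ is orientable, then it is hollow by Lemma~\ref{lem:lift} applied to the identity map.  The claim about taut foliations then follows from Corollary~\ref{cor:foliation}.

Now let $M$ be arbitrary and suppose that it carries an Anosov flow.  Take $\rho$ and $\widetilde{M}$ as in Lemma~\ref{lem:anosov}, and pull $\rho$ back to the link exterior $X$.  If $\mu_j$ and $\lambda_j$ are the meridian and the surface longitude of $K_j$, then
\[ 0 = \rho(p_j\mu_j + q_j\lambda_j) = \rho(\mu_j), \]
because $q_j$ is even and $p_j$ is odd.  Thus $\rho|_{\pi_1(X)}$ descends to a homomorphism $\rho': \pi_1(Y) \to (\Z/2\Z)^2$.  Since $\pi_1(X)$ surjects onto both $\pi_1(M)$ and $\pi_1(Y)$, the cover $\widetilde{Y} \to Y$ associated to $\ker\rho'$ agrees over $X$ with $\widetilde{M} \to M$.

The map $\rho'$ factors through $H_1(Y;\Z/2\Z)$, so by hypothesis it vanishes on each $\pi_1(\Sigma_j)$.  In other words, $\widetilde{Y} \to Y$ is trivial over each $\Sigma_j$.  Lemma~\ref{lem:lift} now says that $\widetilde{M}$ is hollow, contradicting Lemma~\ref{lem:anosov}.
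\end{proof}

It remains to construct the knots.  Following Myers \cite{myers}, we call a compact, connected, orientable 3-manifold with nonempty boundary \emph{excellent} if it is irreducible, boundary-irreducible, anannular, and atoroidal, and is not a ball.  By Thurston's hyperbolization theorem \cite{thurston-bams}, such a manifold has a finite-volume hyperbolic structure in which the boundary tori are cusps and the other boundary components are totally geodesic.  We need the following two results.

\begin{theorem}[{\cite[Theorem~1.1 and Lemma~2.1]{myers}}] \label{thm:myers}
Let $Q$ be a compact, connected, orientable 3-manifold.
\begin{enumerate}
\item Let $J \subset Q$ be a nonempty, compact, properly embedded 1-manifold that meets each sphere in $\partial Q$ in at least two points.  Then $J$ is homotopic rel boundary to a properly embedded 1-manifold with excellent exterior.
\item Let $Q'$ be the result of cutting $Q$ along a connected, properly embedded, two-sided surface $F$ with $\chi(F) < 0$, and let $F_\pm \subset \partial Q'$ be the two copies of $F$.  Suppose that each component of $Q'$ is excellent, and that $F_+ \cup F_-$ and the closure of its complement in $\partial Q'$ are incompressible in $Q'$.  Then $Q$ is excellent.
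\end{enumerate}
\end{theorem}

\begin{lemma} \label{lem:knots}
Let $Y$ be a compact, connected, orientable 3-manifold with no spheres in its boundary.  Then there is an orientable genus-1 surface $\Sigma \subset \inr(Y)$ with connected boundary $K$, such that $\pi_1(\Sigma) \to \pi_1(Y)$ is trivial and the exterior of $K$ is excellent.
\end{lemma}

\begin{proof}
Choose a ball $D \subset \inr(Y)$, and two disjoint arcs in $Y \setminus \inr(D)$ that are parallel into $\partial D$.  By the first part of Theorem~\ref{thm:myers}, they are homotopic rel endpoints to disjoint arcs $\beta_1,\beta_2$ with excellent exterior.  Then
\[ H = D \cup N(\beta_1) \cup N(\beta_2) \]
is a genus-2 handlebody, the map $\pi_1(H) \to \pi_1(Y)$ is trivial, and $W = Y \setminus \inr(H)$ is excellent.

Identify $H$ with $\Sigma \times [-1,1]$, where $\Sigma$ is a torus with an open disk removed, and view $\Sigma = \Sigma \times \{0\}$ as a surface in $Y$.  Cutting the exterior of $K = \partial\Sigma$ along $\Sigma$ produces $W$.  The two copies of $\Sigma$ in $\partial W$ are $\Sigma \times \{\pm1\}$, and the rest of $\partial W$ consists of $\partial Y$ and the annulus $\partial\Sigma \times [-1,1]$.  Each of these surfaces is $\pi_1$-injective in $\partial W$, which is incompressible, so each is incompressible in $W$.  Since $\chi(\Sigma) = -1$, the second part of Theorem~\ref{thm:myers} says that the exterior of $K$ is excellent.
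\end{proof}

This completes the proof of Theorem~\ref{thm:main}.  We finish by deducing the other results from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Y_0$ be the connected sum of $S^1\times S^2$ with a genus-2 handlebody.  Take $\Sigma$ and $K$ in $Y_0$ as in Lemma~\ref{lem:knots}.  The exterior of $K$ is hyperbolic, with one cusp and with totally geodesic boundary $\partial Y_0$.  We apply Thurston's hyperbolic Dehn surgery theorem \cite{thurston-notes} to its double along $\partial Y_0$, filling the two cusps symmetrically.  It shows that
\[ N = (Y_0)_{p/2}(K) \]
is hyperbolic with totally geodesic boundary for all sufficiently large odd $p$.  We fix one such $p \geq 5$.

Suppose that a closed, connected 3-manifold $M$ contains $N$.  Undoing the surgery inside $N$ produces the closed manifold
\[ Y = (M \setminus \inr(N)) \cup Y_0, \]
in which $p/2$-surgery on $K$ gives back $M$.  The submanifold $Y_0$ contains a sphere and a loop that crosses it once, so $Y$ contains a non-separating sphere.  The map $\pi_1(\Sigma) \to \pi_1(Y)$ is trivial, since it factors through $\pi_1(Y_0)$.  Theorem~\ref{thm:surgery-main} therefore applies to $M$.
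\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Let $Y = \#^2(S^1\times S^2)$, and let $M = Y_{9/2}(K)$ be the hyperbolic manifold from the proof of Theorem~\ref{thm:main}.  If $X$ is the exterior of $K$, then the surjection $\pi_1(X) \to \pi_1(Y) = F_2$ kills the whole peripheral subgroup, because $K$ is nullhomotopic.  It thus descends to an epimorphism $f: \pi_1(M) \to F_2$.

A subgroup $G \subset F_2$ of index $d$ is free of rank $d+1$, so the associated cover of $Y$ is $\widetilde{Y} = \#^{d+1}(S^1\times S^2)$.  The surface $\Sigma$ lifts to $d$ disjoint genus-1 surfaces in $\widetilde{Y}$, on each of which every loop is nullhomotopic in $\widetilde{Y}$.  The cover $\widetilde{M}$ associated to $f^{-1}(G)$ is the result of $9/2$-surgery on all of their boundaries.  Hence
\[ H_1(\widetilde{M};\Z) \cong \Z^{d+1} \oplus (\Z/9\Z)^d, \]
and Theorem~\ref{thm:surgery-main} says that $\widetilde{M}$ has no Anosov flow.
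\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Take $Y = \#^b(S^1\times S^2)$ and $K = \partial\Sigma$ as in the proof of Theorem~\ref{thm:main}, and let $v_b$ be the volume of $Y \setminus K$.  Given $n$, we set
\[ q = (2n)!, \qquad p = 4q+1, \qquad M = Y_{p/q}(K). \]
Then $b_1(M) = b$.  The slope $p/q$ has distance $p \geq 9$ from the non-hyperbolic slope $0$, so $M$ is hyperbolic by \cite{lm}.  Its volume is less than $v_b$, since hyperbolic Dehn filling decreases volume \cite[Chapter~6]{thurston-notes}.  The slope also satisfies \eqref{eq:slopes}.

Suppose that a connected cover of $M$ of degree at most $n$ carries an Anosov flow.  By Lemma~\ref{lem:anosov}, there is then a connected cover $\widetilde{M} \to M$ of degree $d \leq 2n$ that is not hollow.  Its restriction to the exterior $X$ of $K$ is described by a homomorphism $\sigma$ from $\pi_1(X)$ to the symmetric group $S_d$.  Every element of $S_d$ has order dividing $q$, and $p \equiv 1 \pmod{q}$, so the meridian $\mu$ and longitude $\lambda$ of $K$ satisfy
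\[ 1 = \sigma(\mu^p\lambda^q) = \sigma(\mu). \]
The cover of $X$ therefore extends to an unbranched cover of $Y$, and this is trivial over $\Sigma$ because $\pi_1(\Sigma) \to \pi_1(Y)$ is trivial.  But then Lemma~\ref{lem:lift} says that $\widetilde{M}$ is hollow, which is a contradiction.
\end{proof}

\begin{thebibliography}{BBMY26}

\bibitem[Ago13]{agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem[BBMY26]{bbmy}
F.~B\'eguin, C.~Bonatti, B.~Ma, and B.~Yu, \emph{Construction of Anosov flows on fibered hyperbolic 3-manifolds}, arXiv:2603.06105.

\bibitem[Bei26]{beiner}
G.~Beiner, \emph{Infinite ECH capacities and Anosov flows}, arXiv:2606.28316.

\bibitem[Bow16]{bowden}
J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[BGHM]{bghm}
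S.~Boyer, C.~McA. Gordon, Y.~Hu, and D.~McCoy, \emph{The existence of taut foliations with zero Euler class}, preprint.

\bibitem[CD03]{cd}
D.~Calegari and N.~M. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003).

\bibitem[Eli04]{eliashberg}
Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem[ET98]{et}
Y.~Eliashberg and W.~P. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[Etn04]{etnyre}
J.~B. Etnyre, \emph{On symplectic fillings}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[FP24]{fp}
S.~R. Fenley and R.~Potrie, \emph{Partial hyperbolicity and pseudo-Anosov dynamics}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem[Gab83]{gabai}
D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

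\bibitem[Goo83]{goodman}
S.~Goodman, \emph{Dehn surgery on Anosov flows}, in Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[HRV]{hrv}
M.~Hedden, K.~Raoux, and J.~Van Horn-Morris, announced work, as described in \cite{bbmy} and \cite{beiner}.

\bibitem[HPS77]{hps}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Hu23]{hu}
Y.~Hu, \emph{Euler class of taut foliations and Dehn filling}, Comm. Anal. Geom. \textbf{31} (2023).

\bibitem[KR17]{kr}
W.~H. Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem[LM13]{lm}
M.~Lackenby and R.~Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. \textbf{191} (2013).

\bibitem[Mye93]{myers}
R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993).

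\bibitem[Ni13]{ni}
Y.~Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[OS04a]{osz-genus}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[OS04b]{osz-knot}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS04c]{osz-properties}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004).

\bibitem[OS11]{osz-rational}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[RSS03]{rss}
R.~Roberts, J.~Shareshian, and M.~Stein, \emph{Infinitely many hyperbolic 3-manifolds which contain no Reebless foliation}, J. Amer. Math. Soc. \textbf{16} (2003).

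\bibitem[SS26]{ss}
M.~Schmalian and S.~Sivek, \emph{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem[Thu79]{thurston-notes}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Thu82]{thurston-bams}
W.~P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982).

\end{thebibliography}

\end{document}
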